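\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\let\eps\varepsilon
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\ba{\boldsymbol a}
\newcommand\bs{\boldsymbol s}
\newcommand\bx{\boldsymbol x}
\newcommand\one{\mathbf 1}

\begin{document}

\title{On effective approximations to $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Zudilin gave rational approximations $p/q$ to $\zeta(5)$ that are
governed by an Ap\'ery-type recursion and satisfy $0<|\zeta(5)-p/q|<q^{-0.86}$.
We show that $0.86$ can be replaced by any exponent less than~$1$.
We also pass the irrationality threshold, with polynomials of bounded degree in
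place of $qX-p$: certain Barnes--Selberg integrals of a fixed dimension $m$
satisfy an Ap\'ery-type recursion and, after rescaling, are nonzero integer
linear forms in $1,\zeta(5),\dots,\zeta(5)^m$ that tend to zero exponentially.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's approximations \cite{Ap79} to $\zeta(3)$ have two virtues: they prove
irrationality, and they come from a linear recursion with polynomial
coefficients. This paper asks how far the two can be combined for $\zeta(5)$.

Call a sequence of rational numbers \emph{effective} if it satisfies a nonzero
linear recursion with coefficients in $\Q[n]$, an \emph{Ap\'ery-type recursion}.
Finitely many effective sequences always share such a recursion. As in
\cite{BZ22}, where the terminology is taken from Nesterenko \cite{Ne16},
rational approximations are called effective if they can be written as $p_n/q_n$
with $p_n,q_n$ effective. The common rescaling that turns $p_n,q_n$ into integers
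$p,q$ is unrestricted. Likewise, we call a sequence of integer polynomials of
bounded degree effective if its terms are rational multiples of polynomials whose
coefficients form effective sequences.

Using cellular integrals on $\mathcal M_{0,8}$, Brown and Zudilin
\cite[Theorem~1]{BZ22} obtained effective approximations with
$0<|\zeta(5)-p/q|<q^{-\gamma}$ for the `worthiness' exponent $\gamma=0.86$.
Since then Fauzan \cite{Fa26} has proved that $\zeta(5)$ is irrational, and
Davidson \cite{Da26} has given another proof and reported the bound $43.535$ for
the irrationality exponent. These proofs belong to the determinantal method
(see also \cite{Zu17,Br26}). They use determinants of growing size, hence
polynomials in $\zeta(5)$ of unbounded degree, and they supply no Ap\'ery-type
recursion. Recursions do now account for the linear independence of
$1,\zeta(3),\zeta(4)$ \cite{LBK26}, but for $\zeta(5)$ the exponent $0.86$ has,
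to our knowledge, remained the record. Our first result covers the whole range
below the irrationality threshold.

\begin{theorem}\label{th1}
For every $\gamma<1$ there are effective rational approximations $p/q$,
converging to $\zeta(5)$, such that
\[
0<\bigg|\zeta(5)-\frac pq\bigg|<\frac1{q^{\gamma}}.
\]
\end{theorem}

The proof is short. It applies equally to every $\zeta(k)$ and to Catalan's
constant, for which the exponent $0.62$ was obtained in \cite{Es26}.
Our second result, which occupies most of the paper, goes beyond the threshold.
Write $\|P\|$ for the largest absolute value of a coefficient of~$P$.

\begin{theorem}\label{th2}
There exist an integer $m$, a real $\eta>0$ and an effective sequence of
polynomials $P_n\in\Z[X]$ of degree at most $m$ such that, for all large~$n$,
\[
0<|P_n(\zeta(5))|<e^{-n}\le\|P_n\|^{-\eta}.
\]
\end{theorem}

If $\zeta(5)$ were a fraction with denominator $q$, the nonzero integers
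$q^mP_n(\zeta(5))$ would tend to zero. Thus the irrationality of $\zeta(5)$,
which we do not assume anywhere, is witnessed by solutions of a single
Ap\'ery-type recursion. For a polynomial $qX-p$ the inequality in
Theorem~\ref{th2} would give worthiness $1+\eta$. We do \emph{not} prove that
one can take $m=1$; our $m$ is large.

The functional $L$ of Section~\ref{s:int}, the shape of the weight $W$, and the
plan of balancing a logarithmic energy against $p$-adic estimates on residue
classes come from Fauzan's proof. Davidson \cite{Da26} uses an explicit
potential and an estimate at large primes that are close to ours. We replace
the squared Vandermonde determinant in a growing number of variables by a
product of Pochhammer symbols in a \emph{fixed} number of variables, familiar
from discrete $\beta$-ensembles \cite{BGG17}. This produces the recursion.
It also creates a new difficulty: at primes comparable to the length of the
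Pochhammer symbols, counting the factors of the integrand divisible by $p$ is no
longer enough. The missing divisibility comes from cancellation, established in
Section~\ref{s:slide}.

Besides the prime number theorem, we use the closure properties of holonomic
sequences in several indices \cite{Li89,Ze90}. This class contains the
coefficients of rational power series, the indicator functions of rational
polyhedra, and binomial coefficients and effective sequences evaluated at
integer affine forms. It is closed under sums, products and finite summation
over an index, and its members with one index are the effective sequences.
Throughout, $d_k$ is the least common multiple of the positive integers up to~$k$.

\section{The rational case}\label{s:rat}

Since
\[
\zeta(5)=\frac{16}{15}\int_{[0,1]^5}\frac{\d x_1\dotsb\d x_5}{1+x_1\dotsb x_5},
\]
Theorem~\ref{th1} is a special case of the following statement.

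\begin{proposition}\label{prop}
Let $\xi=\int_{[0,1]^d}A(\bx)\,\d\bx/B(\bx)$, where $A,B\in\Z[x_1,\dots,x_d]$
and $B$ has no zero on the cube. For every $\gamma\in(0,1)$ there are effective
rational approximations $p/q\to\xi$ with $0<|\xi-p/q|<q^{-\gamma}$.
\end{proposition}

We subdivide the domain, in the spirit of \cite{FR14}, so that the integrand
expands in powers of very small rational numbers. The denominators of these
numbers are then removed by treating their binary expansions as power series.

\begin{proof}
Choose an integer $\ell\ge2$ with $(\ell-1)/(\ell+1)>\gamma$ and put
$\rho=2^{-1/(2\ell)}$. For $u\in\Q$ take the binary expansion
$|u|=\sum_{j\ge0}u_j2^{-j}$, with $u_0=\lfloor|u|\rfloor$ and $u_j\in\{0,1\}$
for $j\ge1$, and set
\[
\tilde u(w)=\operatorname{sgn}(u)\sum_{j\ge0}u_jw^j\in\Z[[w]].
\]
The digits are eventually periodic, so $\tilde u$ is a rational function, and
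$\tilde u(1/2)=u$. If $|u|<2^{-r}$, then $\tilde u$ is divisible by $w^r$ and
$|\tilde u(w)|\le\rho^r/(1-\rho)$ for $|w|\le\rho$. We apply the operation
$u\mapsto\tilde u$ to polynomials coefficient by coefficient.

Let $\delta\ge1$ bound the degrees of $A$ and $B$. Fix an integer $r$ so large that
\begin{equation}\label{e:r}
\frac{(\delta+1)^d\rho^r}{1-\rho}\le\frac12
\qquad\text{and}\qquad
\frac{d\delta}r<\frac{\log2}\ell.
\end{equation}
For $c\in\{0,\dots,k-1\}^d$ put
\[
A_c(\bx)=\frac{A((c+\bx)/k)}{k^dB(c/k)},\qquad
U_c(\bx)=1-\frac{B((c+\bx)/k)}{B(c/k)}.
\]
The coefficients of $U_c$ are $O(1/k)$ uniformly in $c$. Fix $k$ such that they
are all less than $2^{-r}$ in absolute value, and define
\[
f(w)=\sum_c\int_{[0,1]^d}\frac{\tilde A_c(\bx,w)}{1-\tilde U_c(\bx,w)}\,\d\bx
=\sum_{j\ge0}f_jw^j.
\]
By \eqref{e:r} we have $|\tilde U_c|\le1/2$ on the cube for $|w|\le\rho$.
Hence $f_j=O(\rho^{-j})$, and $f(1/2)=\xi$.

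As $w^r$ divides $\tilde U_c$, the coefficient of $w^j$ in each integrand is a
polynomial in $\Z[\bx]$ of degree at most $\delta+\delta j/r$. So
$f_0,\dots,f_n$ have the common denominator $(d_{1+\delta+\delta n/r})^d$,
which by \eqref{e:r} is at most $2^{n/\ell}$ for large~$n$. Each integrand is a
rational power series in $(\bx,w)$. Integration multiplies the coefficient of
$\bx^\alpha w^j$ by $\prod_i(\alpha_i+1)^{-1}$ and sums over finitely many
$\alpha$. Therefore $(f_j)$ is effective, and so are
\[
q_n=2^n,\qquad p_n=2^{\lfloor n/\ell\rfloor}+\sum_{j=0}^nf_j2^{n-j}.
\]
Now $p_n-q_n\xi=2^{\lfloor n/\ell\rfloor}+O(2^{n/(2\ell)})$. For large $n$ the
error $p_n/q_n-\xi$ is thus positive and $O(2^{-n(1-1/\ell)})$, while $p_n/q_n$
has a denominator $q\le2^{n(1+1/\ell)}$. It remains to discard finitely many terms.
\end{proof}

\section{Barnes--Selberg integrals and their recursion}\label{s:int}

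Let $\mathcal R$ be the space of rational functions over $\Q$ whose finite poles
are simple and lie in~$\Z$. The differences $R(t)-R(t+1)$ fill the hyperplane on
which the sum of the residues vanishes, and only constants have zero difference.
So there is a unique linear map $L=L_X\colon\mathcal R\to\Q+\Q X$ with
\begin{equation}\label{e:L}
L(1/t)=X,\qquad L\big(R(t)-R(t+1)\big)=[t^4]R(t),
\end{equation}
where $[t^4]$ extracts a Laurent coefficient at~$0$. With
$H_k=\sum_{l=1}^kl^{-5}$, $j^*=\max\{j,-j-1\}$ and the Bernoulli numbers $B_k$,
it follows that
\begin{equation}\label{e:val}
\begin{gathered}
L\Big(\frac1{t-j}\Big)=X-H_{j^*},\qquad
L(t^e)=-\frac{e(e-1)(e-2)}{24}B_{e-3},\\
L\binom tk=-[t^4]\binom t{k+1}\in d_{k+1}^{-4}\Z.
\end{gathered}
\end{equation}
Put $\mathcal K(t)=\sum_{k\in\Z}(t-k)^{-5}$. Then
\begin{equation}\label{e:barnes}
L_{\zeta(5)}(R)=-\frac1{2\pi i}\int_{-1/2-i\infty}^{-1/2+i\infty}
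R(t)\mathcal K(t)\,\d t.
\end{equation}
Indeed, $\mathcal K$ is periodic, decays exponentially in vertical directions
and equals $t^{-5}+O(t)$ near~$0$. Moving the contour to the right shows that
the integral satisfies~\eqref{e:L}.

Take a large integer $m$ and set
\[
b=20n,\qquad N=mn,\qquad K=10mn,\qquad\text{so that}\quad mb=2K.
\]
With $D_k(t)=\prod_{j=-k}^k(t-j)$ define
\begin{gather*}
W(t)=\frac{D_N(t)^6}{D_K(t)},\qquad
V=\prod_{1\le i<j\le m}(t_i-t_j)D_{b-1}(t_i-t_j),\\
\Phi=V\prod_{i=1}^mW(t_i),\qquad Z_n(X)=L_X^{\otimes m}(\Phi),
\end{gather*}
where $L$ is applied in each variable. Then $Z_n\in\Q[X]$ has degree at
most~$m$. The degree of a rational function will mean the total degree of its
numerator minus that of its denominator. We write
\[
\Delta=\deg\Phi=m(m-1)b+m\deg W,\qquad M=K^2/b=mK/2.
\]
From now on $n$ is large in terms of $m$. Implied constants are absolute unless
indexed by~$m$, and $o(1)$ refers to the limit $n\to\infty$ followed by
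$m\to\infty$. For example, $\deg W=-\frac45K+5$, and so
$\Delta=(\frac{12}5+o(1))M$. The order $\ord_p$ of a polynomial is the least
order of its coefficients.

\begin{lemma}\label{l:rec}
For fixed $m$, the coefficients of $Z_n$ form effective sequences. Moreover,
$\ord_pZ_n\ge\Delta/(p-1)-O_m(\log K/\log p)$ for all primes $p\le K$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial of degree at most $6K$, and let
$c_j=(-1)^{K-j}\binom{2K}{K+j}$. Then
\[
\frac{(2K)!\,P(t)}{D_K(t)}=\sum_{|j|\le K}\frac{c_jP(j)}{t-j}+T(t),
\qquad T(t)=\sum_{|j|\le K}c_j\frac{P(t)-P(j)}{t-j}.
\]
Newton interpolation gives
\[
T(t)=\sum_{k=0}^{6K}\sum_{l,r=0}^k(-1)^{k-l}\binom kl
\binom{-K-1}{k-r}T(K+1+l)\binom tr.
\]
By \eqref{e:val} we obtain
\[
(2K)!\,L(P/D_K)=\sum_{x=-K}^{7K+1}\lambda(K,x)P(x),
\qquad d_{8K+1}^5\lambda(K,x)\in\Z+\Z X,
\]
where the two coefficients of $\lambda(K,x)$ are holonomic in $(K,x)$.
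Apply this in each variable to the numerator $V\prod_iD_N(t_i)^6$ of~$\Phi$.
At an integer point the numerator equals
\[
(2N+1)!^{6m}(2b-1)!^{m(m-1)/2}\prod_i\binom{x_i+N}{2N+1}^6
\prod_{i<j}(x_i-x_j)\binom{x_i-x_j+b-1}{2b-1}.
\]
The closure properties give the first claim. The second follows from
$\ord_pk!=k/(p-1)+O(1+\log k/\log p)$.
\end{proof}

\section{Asymptotics}

\begin{lemma}\label{l:real}
We have $Z_n(\zeta(5))\ne0$, $\|Z_n\|\le K^\Delta e^{O_m(n)}$ and
\[
\log|Z_n(\zeta(5))|\le\Delta\log K-(9.82+o(1))M.
\]
\end{lemma}

\begin{proof}
As $W$ has a zero of order $5$ at the origin, the contours in \eqref{e:barnes}
can be moved to the imaginary axis. There $V$ and $W(t)/t^5$ are real and do not
change sign, and
\[
(iy)^5\mathcal K(iy)=\frac{(2\pi|y|)^5}{24}\sum_{l\ge1}l^4e^{-2\pi l|y|}>0.
\]
This proves the nonvanishing. Comparison of sums with integrals gives
\begin{equation}\label{e:weight}
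\log|W(iKu)\mathcal K(iKu)|\le\deg W\cdot\log K-KQ(u)+O\big(\log(K(2+|u|))\big),
\end{equation}
where
\[
Q(u)=2\pi|u|-6\int_{-1/10}^{1/10}\log|iu-s|\,\d s+\int_{-1}^1\log|iu-s|\,\d s.
\]
The functional $L_X-L_{\zeta(5)}$ is $X-\zeta(5)$ times the sum of the residues,
which is an integral over $|t|=2K$. Estimating the resulting multiple integrals
trivially, with the help of \eqref{e:weight}, gives the bound for $\|Z_n\|$.

For the last claim put $t_j=iKu_j$, $\eps=b/K=2/m$ and
$\mu=\eps\sum_j\delta_{u_j}$, a measure of mass~$2$. Write
$I_\eps(\mu)=\iint\log|u-v+i\eps|\,\d\mu(u)\,\d\mu(v)$.
The factor of $V$ belonging to a pair $j<k$ is at most
$(K|u_j-u_k+i\eps|)^{2b}$ in absolute value, so
\begin{equation}\label{e:V}
\log|V|\le m(m-1)b\log K+M\big(I_\eps(\mu)-2\eps\log\eps\big).
\end{equation}

We compare $\mu$ with an explicit signed measure. Let
\[
h(x)=-3x+6\Big(\sqrt{x^2+\tfrac1{100}}-\tfrac1{10}\Big)-\big(\sqrt{x^2+1}-1\big).
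\]
Since $h'>0$ on $[1/2,\infty)$ and $h(1/2)<2<h(1)$, there is $\beta\in(1/2,1)$
with $h(\beta)=2$. Let $\sigma_x$ be the arcsine probability measure on
$[-x,x]$. Its logarithmic potential is $\log(x/2)$ for $|u|\le x$ and
$\log\frac12(|u|+\sqrt{u^2-x^2})$ otherwise. Put
\[
\sigma=\int_0^\beta\sigma_x\,h'(x)\,\d x,\qquad U(u)=\int\log|u-v|\,\d\sigma(v).
\]
Then $\sigma$ has mass $2$, and for $u>0$
\begin{align*}
U'(u)&=\int_0^{\min\{u,\beta\}}\frac{h'(x)\,\d x}{\sqrt{u^2-x^2}},\\
Q'(u)&=-3\pi+12\arctan10u-2\arctan u=2\int_0^u\frac{h'(x)\,\d x}{\sqrt{u^2-x^2}}.
\end{align*}
So the even function $2U-Q$ is everywhere at most $E=2U(0)-Q(0)$, and it is at
most $E-|u|$ for large $|u|$.

A compactly supported signed measure $\nu$ of mass zero has
\[
I_\eps(\nu)=-\int_0^\infty e^{-\eps x}|\hat\nu(x)|^2\,\frac{\d x}x\le0.
\]
Take $\nu=\mu-\sigma$. The density of $\sigma$ is square integrable, and
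$\log|u+i\eps|-\log|u|$ tends to $0$ in $L^2(\mathbb R)$ as $\eps\to0$. Hence
$I_\eps(\mu)\le2\int U\,\d\mu-I_0(\sigma)+o(1)$, uniformly in~$\mu$.
Combining this with \eqref{e:weight} and \eqref{e:V}, and integrating over the
$u_j$, we get
\[
\log|Z_n(\zeta(5))|\le\Delta\log K+M\big(2E-I_0(\sigma)+o(1)\big).
\]
Here $U(0)=\int_0^\beta h'(x)\log(x/2)\,\d x$ and
$I_0(\sigma)=\int_0^\beta2h(x)h'(x)\log(x/2)\,\d x$. Integration by parts yields
\[
2E-I_0(\sigma)=4\log\frac\beta2+\int_0^\beta\frac{h(x)^2-4h(x)}x\,\d x
-\frac{12}5\log10+\frac85.
\]
As a function of $\beta$, the right-hand side has derivative
$(h(\beta)-2)^2/\beta\ge0$, so we may replace $\beta$ by~$1$. The integrals are
then elementary. With $r_A=\sqrt{1+A^2}$ and $h_A(x)=\sqrt{x^2+A^2}-A$ one has
\begin{align*}
\int_0^1h_A\,\frac{\d x}x&=r_A-A-A\log\frac{A+r_A}{2A},\\
\int_0^1h_Ah_B\,\frac{\d x}x&=\frac{r_Ar_B+3AB}2-Br_A-Ar_B
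+\frac{A^2+B^2}2\log\frac{r_A+r_B}{A+B}\\
&\qquad+AB\log\frac{(A+r_A)(B+r_B)}{2(Br_A+Ar_B)},
\end{align*}
extended by continuity to zero parameters. For $h=-3h_0+6h_{1/10}-h_1$ this gives
\[
\int_0^1h\,\frac{\d x}x=1.17837\dotsc,\qquad
\int_0^1h^2\,\frac{\d x}x=1.5916\dotsc,
\]
and thus $2E-I_0(\sigma)\le-9.8206\dotsc$.
\end{proof}

\section{Descent to residue classes}

Let $p>K^{2/3}$ be prime. By \eqref{e:val} and the von Staudt--Clausen theorem,
\begin{equation}\label{e:staudt}
L(t^e)\in p^{-1}\Z_p\quad\text{for all }e,\qquad
L(t^e)\in\Z_p\quad\text{for }e<4p-1,
\end{equation}
because $p$ divides $e(e-1)(e-2)$ when $e=3+k(p-1)$ with $k=1,2,3$.
So $L$ extends by continuity to sums of an element of $\mathcal R\otimes\Q_p$
and a power series converging on the closed unit disc, and \eqref{e:L} remains
true. Put
\[
Y=p^5X-p\sum_{a=1}^{p-1}L\Big(\frac1{a+ps}\Big)\in\Z_p[X],
\]
with $L$ acting in the variable $s$. Then, for $R\in\mathcal R$,
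\begin{equation}\label{e:dist}
L_X(R)=p^{-4}\sum_{a=0}^{p-1}L_Y\big(R(a+ps)\big).
\end{equation}
For $1/t$ this is the definition of $Y$. For $R(t)-R(t+1)$ the right-hand side
telescopes to $p^{-4}[s^4]R(ps)=[t^4]R(t)$, as required.

For $\ba\in\{0,\dots,p-1\}^m$ define the following products over integers~$c$:
\begin{gather*}
f_{\ba}(\bs)=\prod_{i<j}\ \prod_{|a_i-a_j+pc|<b}(s_i-s_j-c),\qquad
w_a(s)=\frac{\prod_{|a+pc|\le N}(s-c)^6}{\prod_{|a+pc|\le K}(s-c)},\\
F_{\ba}(\bs)=f_{\ba}(\bs)\prod_iw_{a_i}(s_i).
\end{gather*}
The average of $\deg w_a$ over $a$ is $(\deg W)/p$, and $\deg w_a$ differs from
it by at most~$7$. The next lemma turns divisibility into a question about degrees.

\begin{lemma}\label{l:red}
Let $K^{2/3}<p\le K/2$ and $\delta\le p$. Suppose that
$\deg(F_{\ba}G)\ge\delta$ for all $\ba$ and all $G\in\Q_p[\bs]$ with
$L_Y^{\otimes m}(F_{\ba}G)\ne0$. Then $\ord_pZ_n\ge\delta-4m$.
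\end{lemma}

\begin{proof}
The poles $c$ of $w_a$ satisfy $|c|\le K/p+1<p/2$. So the residues of $s^ew_a$
and the numbers $H_{c^*}$ are $p$-integral. The polynomial part of $s^ew_a$ lies
in $\Z[s]$ and has degree at most $e+7$. By \eqref{e:staudt}, $L_Y(s^ew_a)$ lies
in $p^{-1}\Z_p[X]$, and in $\Z_p[X]$ if $e\le3p$.

Collecting the remaining factors of $\Phi$ into a power series in $p\bs$, we have
\[
\Phi(\ba+p\bs)=\sum_{e\ge0}p^{\deg F_{\ba}+e}F_{\ba}(\bs)G_e(\bs),
\]
where $G_e\in\Z_p[\bs]$ is homogeneous of degree~$e$. Apply $L_Y^{\otimes m}$.
If $\deg f_{\ba}+e\le3p$, the $e$th term has order at least $\delta$ by
hypothesis. Otherwise its order is at least $3p-O(mK/p)-m\ge\delta$.
Now use \eqref{e:dist} in each variable.
\end{proof}

\section{Equidistribution at small primes}\label{s:slide}

On average over $\ba$, the degree of $F_{\ba}$ is about $\Delta/p$. When $p$ is
comparable to~$b$, it can be smaller by a positive multiple of $m^2$, a loss we
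cannot afford. We show that any $\ba$ giving a nonzero contribution can be
moved to one of nearly average degree. The second move below is modelled on
the relations of weighted Khovanov--Lauda--Rouquier algebras \cite{We19},
although nothing from that theory is needed.

\begin{lemma}\label{l:small}
If $K^{2/3}<p\le m^{1/10}b$ and $p\nmid b$, then
\[
\ord_pZ_n\ge\Delta/p-O(m^{9/5}).
\]
\end{lemma}

\begin{proof}
Suppose that some $F_{\ba}G$ of degree $\delta$ has
$L_Y^{\otimes m}(F_{\ba}G)\ne0$. By Lemma~\ref{l:red} it suffices to prove that
$\delta\ge\Delta/p-O(m^{9/5})$.

Put $\eps=m^{-1/5}$, $N'=\lfloor N/p\rfloor$ and $K'=\lfloor K/p\rfloor$.
As $m$ is large, $N'\ge m^{9/10}/20-1\ge\eps^{-4}+2$. For $1\le\tau\le N'$ let
\[
\omega_\tau(s)=D_{N'-\tau}(s)^6/D_{K'+\tau}(s).
\]
Call a pair $(\ba,\tau)$, with $\ba\in\{0,\dots,p-1\}^m$, \emph{active} if there
is a polynomial $G$ such that $R=f_{\ba}G\prod_i\omega_\tau(s_i)$ satisfies
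$\deg R\le\delta$ and $L_Y^{\otimes m}(R)\ne0$. Every $w_a/\omega_1$ is a
polynomial, so some pair $(\ba,1)$ is active. For any active pair,
\begin{equation}\label{e:active}
\delta\ge\deg f_{\ba}+m(\deg W)/p-O(m\tau).
\end{equation}

\emph{First move: rotation.} Let $(\ba,\tau)$ be active with $\tau<N'$, and let
$0\le\theta<p$. Put $a_i'=a_i-\theta+pe_i\in\{0,\dots,p-1\}$ with
$e_i\in\{0,1\}$. Then $(\ba',\tau+1)$ is active. Indeed, $\omega_\tau$ vanishes
to order $5$ at~$0$, so by \eqref{e:L} the substitution $s_i\mapsto s_i+e_i$
does not change $L_Y^{\otimes m}(R)$. It turns $f_{\ba}$ into $f_{\ba'}$, and
$\omega_\tau(s+e_i)/\omega_{\tau+1}(s)$ is a polynomial.

\emph{Second move: sliding.} For $x\in\Z/p\Z$ let $A(x)=\{i:a_i\equiv x\}$.
A \emph{peak of height} $r\ge1$ is a progression $x,x+b,\dots,x+(\ell-1)b$ on
which $|A(\cdot)|=r$, while $|A(x-b)|<r$ and $|A(x+\ell b)|<r$. Write
$A_k=A(x+kb)$, choose $i_k\in A_k$ for $0\le k<\ell$, and let $S$ be the set of
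chosen indices, with indicator vector $\one_S$. We claim that if $(\ba,\tau)$ is
active and the peak avoids $0$ and $p-1$, then both pairs
$(\ba\pm\one_S,\tau)$ are active.

We treat the plus sign; for the minus sign, reverse the progression.
New factors $s_i-s_j-c$ appear only when $i\in S$, $j\notin S$ and
$a_i-a_j+pc=-b$. Thus $f_{\ba+\one_S}$ divides $f_{\ba}\prod_{k<\ell}E_k$, where
$E_k$ has one factor $s_{i_k}-s_j-c$ for each $j\in A_{k+1}\setminus S$.
By the definition of a peak, $\deg E_k\le r-1$.

The polynomial $f_{\ba}$ is alternating in the variables of each $A_k$, since
the factor belonging to two equal residues is an odd function of $s_i-s_j$.
The functional and $\prod_i\omega_\tau(s_i)$ are symmetric. So only the
antisymmetrisation of $G$ over $A_0,\dots,A_{\ell-1}$ matters. We may therefore
assume that $G=G_0\prod_{k<\ell}\operatorname{Van}(A_k)$, where
$\operatorname{Van}$ is the Vandermonde product and $G_0$ is symmetric in the
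variables of each~$A_k$. Replace $\operatorname{Van}(A_k)$ by
\[
E_k\,s_{i_k}^{r-1-\deg E_k}s_{j_1}^{r-2}s_{j_2}^{r-3}\dotsb s_{j_{r-1}}^0,
\qquad\text{where }A_k=\{i_k,j_1,\dots,j_{r-1}\}.
\]
This has the same degree and involves only the variables of $A_k$ and
$A_{k+1}$. Its alternating sum over the permutations of $A_k$ is
$\pm\operatorname{Van}(A_k)$, because $E_k$ is monic in $s_{i_k}$.
Antisymmetrising over $A_0,A_1,\dots$ in this order, we see that the replacement
multiplies $L_Y^{\otimes m}(R)$ by a nonzero constant. The new $G$ is divisible
by $\prod_kE_k$, and the claim follows.

\emph{An extremal pair.} Define even functions on $\Z/p\Z$ by
\[
\nu(x)=\#\{k\in\Z:|k|<b,\ k\equiv x\},\qquad\psi(x)=\nu(x)-\frac{2b-1}p.
\]
Then $\deg f_{\ba}=\sum_{i<j}\nu(a_i-a_j)$, $|\psi|\le1$ and $\sum_x\psi(x)=0$.
Let $\kappa$ be the solution on $\Z/p\Z$, with minimum $0$, of
\[
\kappa(x+1)-2\kappa(x)+\kappa(x-1)=\psi(x)-2m\Big(\one_{x=0}-\frac1p\Big).
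\]
It exists and is even, since the right-hand side is even with sum zero.
The absolute values of the right-hand side sum to at most $2p$, whence
$0\le\kappa\le p^2$. So $\Psi(\ba)=\sum_{i<j}\kappa(a_i-a_j)$ lies in
$[0,m^2p^2]$. It is unchanged by rotation.

Choose an active pair $(\ba^\circ,\tau)$ minimising
$\Psi(\ba^\circ)+\tau\eps^4m^2p^2$. Then $\tau\le\eps^{-4}+1$. Rotate it to an
active pair $(\ba',\tau+1)$. By averaging over $\theta$, we can ensure that at
most $3\eps m$ of the $a_i'$ lie within $\eps p$ of $\{0,p-1\}$. Among the active
pairs $(\ba,\tau+1)$ choose one minimising
\begin{equation}\label{e:prox}
\Psi(\ba)+\eps m\sum_i(a_i-a_i')^2.
\end{equation}
The two minimality properties give
\[
\eps m\sum_i(a_i-a_i')^2\le\Psi(\ba^\circ)-\Psi(\ba)\le\eps^4m^2p^2.
\]
So at most $\eps m$ coordinates have moved by more than $\eps p$, and at most
$4\eps m$ of the $a_i$ belong to $\{0,p-1\}$.

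Consider a peak of $\ba$ of height $r$ that avoids $0$ and $p-1$. Neither slide
decreases \eqref{e:prox}. Adding the two inequalities and using $2m/p\le\eps$, we get
\begin{equation}\label{e:peak}
\sum_{i\in S,\ j\notin S}\psi(a_i-a_j)\ge\big(2(r-1)-3\eps\big)m|S|.
\end{equation}
The left-hand side is at most $m|S|$, so $r=1$.

\emph{Counting the factors.} For each $l\ge1$ split $\{x:|A(x)|\ge l\}$ into
maximal progressions with difference~$b$. These do not close up, as $p\nmid b$
and $p>m$. Along each progression take the $l$th element of every $A(x)$.
This partitions $\{1,\dots,m\}$ into sets that we call \emph{strings}.
Each progression contains a peak whose height is the maximum of $|A(\cdot)|$
on it. A progression avoiding $0$ and $p-1$ is therefore itself a peak of
height~$1$, and its string satisfies \eqref{e:peak}. There are at most
$4\eps m$ other strings.

For every string $S$ and every residue $y$ we have
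\begin{equation}\label{e:string}
\Big|\sum_{i\in S}\psi(a_i-y)\Big|\le3.
\end{equation}
To see this, write the range $|k|<b$ in the definition of $\nu$ as
$[-b,0)\cup[0,b)$ with the point $-b$ removed. Along the string, the translates
of each half fill $|S|b$ consecutive integers. Each half, and also the removed
point, thus deviates from its average contribution by at most~$1$.

Use \eqref{e:string} for the exceptional strings and for the pairs inside one
string, and \eqref{e:peak} for all remaining pairs. This gives
$\sum_{i,j}\psi(a_i-a_j)\ge-15\eps m^2-3m$, so that
\[
\deg f_{\ba}\ge m(m-1)b/p-O(\eps m^2).
\]
By \eqref{e:active},
$\delta\ge\Delta/p-O(\eps m^2+\eps^{-4}m)=\Delta/p-O(m^{9/5})$.
\end{proof}

\section{Arithmetic at the remaining primes}

Put $\varphi(x)=\{x\}(1-\{x\})$ and
\[
v(y)=36\varphi\Big(\frac1{5y}\Big)+\varphi\Big(\frac2y\Big)
-12\varphi\Big(\frac{11}{10y}\Big)+12\varphi\Big(\frac9{10y}\Big).
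\]
The variance of $\deg w_a$ over $a\in\{0,\dots,p-1\}$ is $v(p/K)+O(1/p)$.
Indeed, the function $z\mapsto\#\{c\in\Z:|z+c|\le A\}$ on $\mathbb R/\Z$ has
Fourier coefficients $\sin(2\pi kA)/(\pi k)$. By Parseval's identity, the
functions with parameters $A$ and $B$ have covariance $\varphi(A+B)-\varphi(A-B)$.

\begin{lemma}\label{l:mid}
If $m^{1/10}b<p\le K/2$, then
\[
\ord_pZ_n\ge\frac\Delta p-5m-\frac p{4b}\,v\Big(\frac pK\Big)-O\Big(\frac{K^2}{p^2}\Big).
\]
\end{lemma}

\begin{proof}
Split $\{0,\dots,p-1\}$ into at most five intervals $I$ on which $w_a$ does not
depend on~$a$. Write $\deg w_a=(\deg W)/p+e_I$ there, and put
$\alpha_I=\lceil|I|/b\rceil$. Suppose that $L_Y^{\otimes m}(F_{\ba}G)\ne0$, and
group the variables according to the interval containing~$a_i$. Let $m_I$ be the
group sizes. The symmetrisation $P$ of $f_{\ba}G$ within the groups is nonzero.
Among any $\alpha_I+1$ integers of $I$, two differ by less than~$b$. Hence
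$f_{\ba}$, and with it $P$, vanishes whenever $\alpha_I+1$ variables of group
$I$ coincide.

Such polynomials were described by Feigin and Stoyanovsky \cite{FS94}; we
reprove the bound we need. Let $\mu_1\ge\dots\ge\mu_{m_I}$ be the exponents of
group $I$ in the lexicographically leading monomial of~$P$. Then
$\mu_i-\mu_{i+\alpha_I}\ge2$. Otherwise $(\mu_i,\dots,\mu_{i+\alpha_I})$ is the
lexicographically least non-increasing tuple of its length and sum. Any monomial
of $P$ with the same sum on this block and the same exponents elsewhere is then
a permutation of the leading one within the block. These monomials have equal
coefficients, so they cannot cancel when the variables of the block are
identified, a contradiction. It follows that
\[
\sum_i\mu_i\ge\sum_{i=0}^{m_I-1}2\lfloor i/\alpha_I\rfloor
\ge\frac{m_I^2}{\alpha_I}-m_I.
\]
With $\lambda=2mb/p=4K/p$, completing squares gives
\begin{align*}
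\deg(F_{\ba}G)-\frac{m\deg W}p+m
&\ge\sum_I\Big(\frac{m_I^2}{\alpha_I}+m_Ie_I\Big)
\ge\lambda m-\frac14\sum_I\alpha_I(\lambda-e_I)^2\\
&=\frac{m^2b}p-\frac p{4b}\,v\Big(\frac pK\Big)+O(\lambda^2).
\end{align*}
In the last step we used $\alpha_I=|I|/b+O(1)$ and $\sum_I|I|e_I=0$.
Lemma~\ref{l:red} completes the proof.
\end{proof}

\begin{lemma}\label{l:large}
We have $\sum_{p>K/2}\ord_pZ_n\cdot\log p\ge-(1.4434+o(1))M$.
\end{lemma}

\begin{proof}
Let $p>K/2$ and $P\in\Z_p[t]$. Write $PW=T+\sum_jr_j/(t-j)$. Then $T\in\Z_p[t]$,
$\sum_jr_j\in\Z_p$ and
\[
L(PW)=L(T)+X\sum_jr_j-\sum_jr_jH_{j^*}.
\]
For $0\le a<p$ we have $H_{p-1-a}\equiv H_a\pmod p$. So there is
$\theta_a\in\Z_p[t]$ of degree at most $1$ with $\theta_a(j)=H_{j^*}$ at $j=a$
and $j=a-p$. The sum $\sum_{j\equiv a}r_j\theta_a(j)$ is a divided difference of
a series in $\Z_p[[t-a]]$, so it is $p$-integral. Subtracting these sums and
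using \eqref{e:staudt}, we obtain a decomposition into linear maps
\[
L(PW)=L_0(P)+L_1(P)+\sum_{p\le|j|\le K}c_jP(j).
\]
Here $L_0$ takes values in $\Z_p[X]$, while $L_1$ takes values in $p^{-1}\Z_p$
and kills $t^e$ for $e<4p-1-\deg W$. Also
$\ord_pc_j\ge\ord_p\big(D_N(j)^6/D_K'(j)\big)-5$. Since
$D_K'(j)=\pm(K+j)!\,(K-j)!$, this means that
\begin{equation}\label{e:cost}
-\ord_pc_j\le7+\one_{|j|\ge3p-K}-6\cdot\one_{\dist(j,p\Z)\le N}.
\end{equation}

Apply the decomposition in each variable to $V$, and consider a nonzero term.
Its evaluation points $j$ are at mutual distances at least~$b$. The right-hand
side of \eqref{e:cost} is a positive step function with boundedly many steps,
so its sum over these points is at most $1/b$ times its integral, plus $O(1)$.
Suppose $L_1$ occurs in $k\ge1$ variables. The total degree of $V$ in them is
$kb(2m-k-1)$, and it must be at least $k(4p-1-\deg W)$. Hence
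$kb\le\frac{16}5K-4p$.

In particular $\ord_pZ_n\ge0$ for $p>K$. By the prime number theorem, the sum in
the lemma is at least $-(C+o(1))M$, where
\begin{align*}
C&=2\int_{1/2}^1\!\int_y^1\big(7+\one_{x\ge3y-1}
-6\cdot\one_{\dist(x,y\Z)\le1/10}\big)\,\d x\,\d y\\
&\qquad+\int_{1/2}^{4/5}\Big(\frac{16}5-4y\Big)\d y
=\frac74+\frac1{12}-\frac{57}{100}+\frac9{50}<1.4434.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{th2}}

By Lemma~\ref{l:real}, $Z_n\ne0$. Let $C_n=\prod_pp^{\ord_pZ_n}$, so that
$P_n=Z_n/C_n\in\Z[X]$. This sequence is effective by Lemma~\ref{l:rec}.

To bound $C_n$ from below, use Lemma~\ref{l:rec} for $p\le K^{2/3}$ and for
$p\mid b$, and Lemmas \ref{l:small}--\ref{l:large} for the other primes.
Weighted by $\log p$, the error terms in Lemmas \ref{l:rec}, \ref{l:small}
and~\ref{l:mid} add up to
\[
O_m(K^{2/3}\log K)+O(m^{9/5}\cdot m^{1/10}b)+O\Big(\frac{K^2}{m^{1/10}b}\Big)=o(M),
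\]
since $M=m^2b/4$. Replacing $\Delta/p$ by $\Delta/(p-1)$ for $p>K^{2/3}$ also
costs $o(M)$. The prime number theorem gives
$\sum_{p\le x}(\log p)/(p-1)=\log x-\gamma_0+o(1)$ as $x\to\infty$, where
$\gamma_0$ is Euler's constant. As $v\ge0$, we find that
\begin{align*}
\log C_n&\ge\Delta\Big(\log\frac K2-\gamma_0\Big)\\
&\qquad-M\bigg(5+\frac14\int_0^{1/2}yv(y)\,\d y+1.4434+o(1)\bigg).
\end{align*}
We have $\int_0^{1/2}y\varphi(\alpha/y)\,\d y=\alpha^2g(2\alpha)$, where, with
$k=\lfloor u\rfloor$,
\[
g(u)=\int_u^\infty\frac{\varphi(x)}{x^3}\,\d x
=\log u+\frac{2k+1}u-\frac{k(k+1)}{2u^2}+\gamma_0-\frac32-\sum_{l=1}^k\frac1l.
\]
Hence
\begin{align*}
\int_0^{1/2}yv(y)\,\d y
&=1.44\,g(0.4)+4\,g(4)-14.52\,g(2.2)+9.72\,g(1.8)\\
&=0.9267\dotsc.
\end{align*}
Since $\Delta=(\frac{12}5+o(1))M$ and $\frac{12}5(\log2+\gamma_0)<3.0489$, and
\[
3.0489+5+0.2317+1.4434=9.724,
\]
we conclude that $\log C_n\ge\Delta\log K-(9.724+o(1))M$.

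Now compare with Lemma~\ref{l:real}. The terms $\Delta\log K$ cancel, and
$9.82-9.724>0.09$. Fix a sufficiently large~$m$. Then, for all large~$n$,
\[
0<|P_n(\zeta(5))|\le e^{-0.09M}=e^{-0.45m^2n}<e^{-n},
\qquad\|P_n\|\le e^{cn},
\]
with $c>0$ depending only on~$m$. Taking $\eta=1/c$ proves the theorem.\qed

\section{Concluding comments}

Proposition~\ref{prop} applies to $\xi=0$, for which $0<|\xi-p/q|<1/q$ has no
solution. Its range $\gamma<1$ is therefore best possible for this class of
numbers. It also shows that a worthiness below $1$, with no restriction on the
order of the recursion, carries no information about irrationality.
The recursions of Section~\ref{s:rat} depend on $\gamma$, and we have not
bounded their order. The construction of \cite{BZ22} points to recursions of
order three, and the best worthiness in a given order is a separate question.

The statement that would contain both of our theorems is the existence of
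effective \emph{rational} approximations to $\zeta(5)$ with $\gamma>1$, that is,
Theorem~\ref{th2} with $m=1$. It remains open. Our argument needs $m$ large
enough for the $o(1)$ terms to fall below the margin $0.096$, and we have made
no attempt to determine the least $m$ for which the integrals $Z_n$ succeed.

\end{document}
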